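\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\vis}{\mathrm{Vis}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{A short proof of the dimension bound for visible parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using only Frostman's lemma and Plancherel's theorem, I give a short proof that almost all visible parts of a compact subset of $\R^n$ have Hausdorff dimension at most $n-\tfrac12$. This contains Orponen's bound $n-\tfrac{1}{50n}$.
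\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\geq 2$, a compact set $K\subset\R^n$ and a unit vector $e$. The \emph{visible part} of $K$ in direction $e$ is
\[
\vis_e(K):=\{x\in K : x+te\notin K\text{ for all }t>0\}.
\]
It is a Borel set, being obtained from $K$ by removing the compact sets $K-[\tfrac1j,j]e$, $j\geq1$. How large can its Hausdorff dimension be for a typical $e$? The study of this question goes back to \cite{JJMO}, and for a long time the expected answer was $n-1$. For arbitrary compact sets, the following is now known.
\begin{itemize}
\item Orponen \cite{O} proved the first non-trivial bound: $\Hd\vis_e(K)\leq n-\tfrac1{50n}$ for almost every $e$.
\item D\k{a}browski \cite{D} refined that argument and reached $n-\tfrac16$.
\item Orponen and Rutar \cite{OR} obtained $\tfrac32$ in the plane. This is optimal, by a construction of Orponen \cite{O2}.
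\item He, Jian and Liang \cite{HJL} combined these planar results with a slicing theorem of Mattila to show that $n-\tfrac12$ is the optimal bound in $\R^n$.
\end{itemize}
The purpose of this note is to prove the optimal upper bound, and hence the main theorem of \cite{O}, by one short argument which works in every dimension.

\begin{thm}\label{main}
If $n\geq2$ and $K\subset\R^n$ is compact, then
\[
\Hd\vis_e(K)\leq n-\tfrac12
\]
for $\calH^{n-1}$ almost all $e\in S^{n-1}$. In particular, $\Hd\vis_e(K)\leq n-\tfrac1{50n}$ for these $e$.
\end{thm}

\begin{remark}
The proof in \cite{O} rests on a strengthened Frostman lemma, with lower bounds on all dyadic cubes. It then works at two scales, sorts cubes into light and heavy ones and lines into good and bad ones, and covers the resulting pieces of the visible part separately. The proof in \cite{D} follows the same scheme. Here these steps are replaced by a single counting inequality, \eqref{key}. No projection, slicing or incidence theorem is used, and no result of the papers listed above.
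\end{remark}

\subsection{The idea of the proof}
It is hopeless to count all the $\delta$-cubes which meet $\vis_e(K)$. A countable compact set may have box dimension $n$, and it is entirely visible from all but countably many directions. We count only the \emph{full} cubes: those in which the visible part supports a measure that becomes, after rescaling to the unit cube, an $s$-dimensional Frostman probability measure with constant $1$. A set of dimension greater than $s$ has many full cubes.

Now form two measures. The first, $\nu$, lives on $K$, gives mass $\delta^n$ to every cube which is full for $K$, and does not depend on $e$. For the second, $\rho$, take the lowest full cube of the visible part in each $\delta$-tube parallel to $e$, and sweep its measure upwards along $e$. After blurring at scale $\delta$, the two measures overlap in every full cube of the visible part. But their supports are disjoint, by the definition of visibility. So the overlap must be cancelled by frequencies $|\xi|\gtrsim\delta^{-1}$. These contribute little, because $\hat\rho$ is concentrated near $e^\perp$, while a given frequency is close to $e^\perp$ for few $e$.

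Several ingredients are borrowed. From \cite{O} come the use of a measure on $K$ with lower bounds on $\delta$-cubes, and the comparison, on the Fourier side, of a vanishing pairing with its blurred version. As in \cite{D}, no directions are discarded beforehand, and one integrates over $e$ at the end. That integration is the one in Kaufman's proof of the projection theorem \cite{K}, and the resulting gain of almost half a derivative is familiar from velocity averaging \cite{GLPS}. The point of the present argument is to pair $\nu$ with a measure on \emph{rays}, and to normalise both measures cube by cube. I know \cite{OR} only through the accounts in \cite{HJL,O2}, so I cannot exclude that some of these devices also appear there.

\section{Proof of the main theorem}

Translating and dilating, we may take $K\subset[0,1)^n$. Fix
\[
0<\tau<\alpha<\tfrac12\qquad\text{and}\qquad s:=n-\tau.
\]
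It suffices to show that $\Hd\vis_e(K)\leq s$ for almost every $e$, since we may then let $\tau\nearrow\tfrac12$ along a sequence. Implicit constants depend only on $n,\tau,\alpha$. A \emph{cube} is a half-open dyadic subcube $Q$ of $[0,1)^n$, and $\ell(Q)$ is its side-length. The letter $\delta$ ranges over $\{1,\tfrac12,\tfrac14,\dots\}$. We write $\hat\sigma(\xi)=\int e^{-2\pi i x\cdot\xi}\,d\sigma(x)$, and $\pi_e$ for the orthogonal projection onto $e^\perp$.

Call a cube $Q$ \emph{full} for a set $A$ if there is a Borel probability measure $\sigma$, called a \emph{witness}, such that
\begin{equation}\label{full}
\spt\sigma\subset A,\qquad \sigma(Q)=1,\qquad \sigma(P)\leq\Big(\frac{\ell(P)}{\ell(Q)}\Big)^{s}\quad\text{for all cubes }P\subset Q.
\end{equation}
Let $\calF_\delta(A)$ be the family of cubes of side $\delta$ which are full for $A$. Lemma \ref{many}, a quick consequence of Frostman's lemma, says that for Borel sets $A\subset[0,1)^n$,
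\begin{equation}\label{criterion}
\sum_\delta\delta^s\,|\calF_\delta(A)|<\infty\quad\Longrightarrow\quad\Hd A\leq s.
\end{equation}
We will also use the following standard kind of energy estimate, with the weight
\[
w_\delta(\xi):=(1+\delta|\xi|)^{-\alpha}.
\]

\begin{lemma}\label{energy}
Let $d\in\{n-1,n\}$. Let $\sigma$ be a complex measure on $\R^d$ such that $|\sigma|(\R^d)\lesssim1$, and $|\sigma|(B(x,r))\lesssim\delta^\tau r^{d-\tau}$ for all $x\in\R^d$ and all dyadic $r\leq\delta$. Then $\int|\hat\sigma|^2w_\delta\,d\xi\lesssim1$.
\end{lemma}

\begin{proof}
Let $r=2^{-j}\delta$, $j\geq0$, and $\psi:=r^{-d}\mathbf 1_{B(0,r/6)}$. Then $\hat\psi(\xi)\gtrsim1$ for $|\xi|\leq1/r$, so Plancherel's theorem gives
\[
\int_{\delta|\xi|\leq2^j}|\hat\sigma|^2\,d\xi\lesssim\|\sigma*\psi\|_2^2\leq\|\sigma*\psi\|_1\|\sigma*\psi\|_\infty\lesssim(\delta/r)^\tau=2^{j\tau}.
\]
Splitting $\R^d$ into dyadic annuli, we get $\int|\hat\sigma|^2w_\delta\,d\xi\lesssim\sum_{j\geq0}2^{j(\tau-\alpha)}\lesssim1$.
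\end{proof}

For each $Q\in\calF_\delta(K)$, fix a witness $\nu_Q$ once and for all, and set
\[
\nu_\delta:=\delta^n\sum_{Q\in\calF_\delta(K)}\nu_Q,\qquad
E_\delta(e):=\int_{\R^n}|\widehat{\nu_\delta}(\xi)|^2\Big(\frac{|\xi|}{|\xi\cdot e|}\Big)^{2\alpha}w_\delta(\xi)\,d\xi.
\]
The measure $\nu_\delta$ is supported on $K$ and has mass at most $1$. By \eqref{full}, it gives mass at most $\delta^n(r/\delta)^s=\delta^\tau r^{n-\tau}$ to every cube of side $r\leq\delta$, so Lemma \ref{energy} applies to it. Since $2\alpha<1$, the integral $\int_{S^{n-1}}(|\xi|/|\xi\cdot e|)^{2\alpha}\,d\calH^{n-1}(e)$ is finite, and it does not depend on $\xi\neq0$. By Fubini's theorem,
\begin{equation}\label{average}
\int_{S^{n-1}}E_\delta(e)\,d\calH^{n-1}(e)\lesssim1.
\end{equation}
We claim that for every $\delta$ and every $e\in S^{n-1}$,
\begin{equation}\label{key}
\delta^n\,|\calF_\delta(\vis_e(K))|\lesssim\delta^\alpha E_\delta(e)^{1/2}.
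\end{equation}
This implies the theorem. Indeed, \eqref{key} gives
\[
\sum_\delta\delta^s\,|\calF_\delta(\vis_e(K))|\lesssim\sum_\delta\delta^{\alpha-\tau}E_\delta(e)^{1/2}.
\]
The right hand side is integrable over $S^{n-1}$, by \eqref{average} and $\alpha>\tau$. So it is finite for almost every $e$, and for such $e$ we have $\Hd\vis_e(K)\leq s$ by \eqref{criterion}.

It remains to prove \eqref{key}. Fix $\delta$ and $e$, and abbreviate $\nu:=\nu_\delta$, $w:=w_\delta$ and $\calF:=\calF_\delta(\vis_e(K))$. We may assume that $\calF\neq\emptyset$. Note that $\calF\subset\calF_\delta(K)$, so $\nu(Q)=\delta^n$ for all $Q\in\calF$.

Let $c(Q)$ be the centre of $Q$. Tile $e^\perp$ by a grid of mesh $\delta$, and put two cubes $Q\in\calF$ in the same \emph{column} if their projected centres $\pi_e(c(Q))$ lie in the same cell. There are $\lesssim\delta^{1-n}$ columns. In each column $T$, choose a cube $Q_T$ which minimises $c(Q)\cdot e$, and a witness $\mu_T$ showing that $Q_T$ is full for $\vis_e(K)$. Define the measures $\mu$ and $\rho$ by
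\[
\mu:=\delta^{n-1}\sum_T\mu_T,\qquad\int f\,d\rho:=\int\!\!\int_\delta^{n+2}f(x+te)\,dt\,d\mu(x).
\]
With the Gaussian $\varphi_r(x):=r^{-n}e^{-\pi|x|^2/r^2}$, consider the \emph{overlap at scale $r>0$},
\begin{equation}\label{overlap}
J(r):=\int\rho*\varphi_r\,d\nu=\int_{\R^n}e^{-\pi r^2|\xi|^2}\hat\rho(\xi)\overline{\hat\nu(\xi)}\,d\xi.
\end{equation}
We will obtain \eqref{key} by showing that $\delta^n|\calF|\lesssim J(\delta)\lesssim\delta^\alpha E_\delta(e)^{1/2}$.

\subsection{Lower bound for the overlap}
Let $Q\in\calF$ belong to the column $T$. By the choice of $Q_T$,
\[
c(Q)-c(Q_T)=he+v,\qquad\text{where }0\leq h\leq\sqrt n\text{ and }|v|\leq\sqrt n\,\delta.
\]
Hence $|x+te-y|\lesssim\delta$ whenever $x\in Q_T$, $y\in Q$ and $t\in[h+\delta,h+2\delta]\subset[\delta,n+2]$. It follows that for every $y\in Q$,
\[
\rho*\varphi_\delta(y)\geq\delta^{n-1}\int\!\!\int_{h+\delta}^{h+2\delta}\varphi_\delta(y-x-te)\,dt\,d\mu_T(x)\gtrsim\delta^{n-1}\cdot\delta\cdot\delta^{-n}=1.
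\]
Integrating against $\nu$ and summing over $Q\in\calF$ gives $J(\delta)\gtrsim\delta^n|\calF|$.

\subsection{Upper bound for the overlap}
Since $\spt\mu\subset\vis_e(K)$, the compact set $\spt\mu+[\delta,n+2]e$, which carries $\rho$, is disjoint from $K$. So the supports of $\rho$ and $\nu$ are at positive distance, and $J(r)\to0$ as $r\to0$. For $0<r<\delta$ we have
\[
0\leq e^{-\pi r^2|\xi|^2}-e^{-\pi\delta^2|\xi|^2}\lesssim\min\{1,\delta|\xi|\}\lesssim(\delta|\xi|)^\alpha w(\xi).
\]
Therefore, by \eqref{overlap} and Cauchy--Schwarz,
\[
J(\delta)=\lim_{r\to0}\,[J(\delta)-J(r)]\lesssim\delta^\alpha\int|\hat\rho||\hat\nu|\,|\xi|^\alpha w\,d\xi
\leq\delta^\alpha E_\delta(e)^{1/2}\Big(\int|\hat\rho|^2|\xi\cdot e|^{2\alpha}w\,d\xi\Big)^{1/2}.
\]
We only need to check that the last integral is $\lesssim1$. Write $\xi=\eta+ue$ with $\eta\in e^\perp$ and $u\in\R$. Then $w(\xi)\leq w(\eta)$, and
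\[
|\hat\rho(\xi)|=|\hat\mu(\xi)|\,\Big|\int_\delta^{n+2}e^{-2\pi itu}\,dt\Big|\lesssim\frac{|\hat\mu(\eta+ue)|}{1+|u|}.
\]
Consequently,
\begin{equation}\label{last}
\int|\hat\rho|^2|\xi\cdot e|^{2\alpha}w\,d\xi\lesssim\int_\R\frac{|u|^{2\alpha}}{(1+|u|)^2}\Big(\int_{e^\perp}|\hat\mu(\eta+ue)|^2w(\eta)\,d\eta\Big)\,du.
\end{equation}
For fixed $u$, the function $\eta\mapsto\hat\mu(\eta+ue)$ is the Fourier transform of a complex measure $\sigma_u$ on $e^\perp\cong\R^{n-1}$, namely the push-forward under $\pi_e$ of $e^{-2\pi iu\,x\cdot e}\,d\mu(x)$. Clearly $|\sigma_u|\leq\pi_e\mu$, and $\pi_e\mu$ has mass $\lesssim1$.

Let $B\subset e^\perp$ be a ball of dyadic radius $r\leq\delta$. The tube $\pi_e^{-1}(B)$ meets $\lesssim1$ of the cubes $Q_T$, since their centres project into distinct cells. Inside each of them, it meets $\lesssim\delta/r$ cubes of side $r$. By \eqref{full},
\[
|\sigma_u|(B)\leq\mu(\pi_e^{-1}(B))\lesssim\delta^{n-1}\cdot\frac\delta r\cdot\Big(\frac r\delta\Big)^{n-\tau}=\delta^\tau r^{(n-1)-\tau}.
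\]
So Lemma \ref{energy}, with $d=n-1$, shows that the inner integral in \eqref{last} is $\lesssim1$, uniformly in $u$. The outer integral then converges, because $2\alpha<1$. This proves \eqref{key}, and with it Theorem \ref{main}. \qed

\appendix
\section{Frostman's lemma and full cubes}

We use Frostman's lemma \cite[Theorem 8.8]{M} in the following form: if $A\subset[0,1)^n$ is a Borel set and $0<t<\Hd A$, then there is a non-zero Borel measure $\sigma$, with compact support in $A$, such that $\sigma(Q)\leq\ell(Q)^t$ for all cubes $Q$. The next lemma, which is the implication \eqref{criterion}, is a variant of the classical upper density theorem for Hausdorff content, cf.\ \cite[2.10.19]{F}.

\begin{lemma}\label{many}
Let $A\subset[0,1)^n$ be a Borel set with $\Hd A>s$. Then $\sum_\delta\delta^s|\calF_\delta(A)|=\infty$.
\end{lemma}

\begin{proof}
Take $t\in(s,\Hd A)$ and $\sigma$ as above, and suppose that the series converges. Let $U$ be the union of the cubes of side at most $\delta_0$ which are full for $A$. If $\delta_0$ is small enough, then
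\[
\sigma(U)\leq\sum_{\delta\leq\delta_0}\delta^s|\calF_\delta(A)|<\sigma(A),
\]
so the measure $\sigma':=\sigma|_{A\setminus U}$ is non-zero. The ratio $\sigma'(Q)/\ell(Q)^s$ is at most $\ell(Q)^{t-s}$, and there are finitely many cubes of each size. Hence, among the cubes of side at most $\delta_0$, this ratio attains a positive maximum at some $Q$. By maximality, $\sigma'|_Q/\sigma'(Q)$ satisfies \eqref{full}, so $Q$ is full for $A$. But then $Q\subset U$ and $\sigma'(Q)=0$, a contradiction.
\end{proof}

\end{document}
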